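\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\oV}{\overline{V}}
\def\im{\operatorname{Im}}
\def\Ker{\operatorname{Ker}}
\def\Hom{\operatorname{Hom}}
\def\Id{\operatorname{Id}}
\def\pr{\operatorname{pr}}

\title[Cusp singularities without semistable models]{Smoothings and Adjacencies of Cusp Singularities without Semistable Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
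Engel and Friedman proved that every anticanonical pair bounded by the dual cycle of a cusp singularity arises, up to deformation, from a smoothing of the cusp. They also determined the rational double point configurations to which the cusp deforms. We give a short proof of both statements, and so of Looijenga's conjecture. We move the blown up points of a toric model at rates read off from a convex polygon. The resulting rational surfaces contain larger and larger almost holomorphic pieces of the Inoue surface, and an $L^2$ estimate supplies the central fiber. The adjacencies then follow from a connectedness argument for the period map.
\end{abstract}

\maketitle

\section*{Introduction}

Which singularities appear on the nearby fibers in a deformation of a given one? For a cusp $(X,p')$, a normal surface singularity resolved by a cycle $D'$ of rational curves, Looijenga \cite{Looij} turned this into a question about compact surfaces. The cycle $D'$ lies on an Inoue surface together with a second cycle $D$, called its dual. Every deformation of the cusp extends to the surface obtained by contracting $D'$, with $D$ kept fixed. A smooth fiber is then an \textsl{anticanonical pair} $(Y,D)$, that is, a rational surface with $D\in|-K_Y|$. Thus each smoothing component of the cusp has a \textsl{type}, the deformation class $[(Y,D)]$.

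Looijenga found the adjacent singularities when $D$ has at most five components. He conjectured that the cusp is smoothable whenever a pair $(Y,D)$ exists. Friedman and Miranda \cite{FM} reduced the conjecture to the construction of a suitable normal crossings surface. It was proved by Gross, Hacking and Keel \cite{GHK2} through mirror symmetry, and again by Engel \cite{Engel}, who constructed the required surface. Engel and Friedman \cite{EF} then classified the adjacent rational double point (RDP) configurations of an arbitrary cusp.

To state their answer, let $\Lambda\subseteq H^2(Y;\Z)$ be the orthogonal complement of the components of $D$. A \textsl{$-2$-curve} is a smooth rational curve of square $-2$ disjoint from $D$. The set $R\subseteq \Lambda$ of \textsl{roots} consists of the classes that become $-2$-curves on some deformation of $(Y,D)$.

\begin{definition}
A negative definite sublattice $\Upsilon\subseteq\Lambda$ is \textsl{good} if it is spanned by roots and $\Upsilon\cap R=\Ker\varphi\cap R$ for some homomorphism $\varphi\colon\Lambda\to\C^*$. An RDP configuration is \textsl{of type $\Upsilon$} if its Dynkin diagram is that of $\Upsilon\cap R$.
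\end{definition}

\begin{theorem}\label{main}
Let $(X,p')$ be a cusp with dual cycle $D$, and let $(Y,D)$ be an anticanonical pair.
\begin{enumerate}
\item[\rm(i)] The cusp has a smoothing component of type $[(Y,D)]$.
\end{enumerate}
Let $\Sigma$ be any such component.
\begin{enumerate}
\item[\rm(ii)] If the fiber over a point of $\Sigma$ near $0$ has only RDPs, then the exceptional curves of its minimal resolution span a good sublattice $\Upsilon$, and the configuration is of type $\Upsilon$.
\item[\rm(iii)] Conversely, every good sublattice $\Upsilon$ arises in this way from all noncentral fibers along some holomorphic arc through $0$ in $\Sigma$.
\end{enumerate}
\end{theorem}

This contains Theorems 0.2 and 0.9 of \cite{EF}, where (iii) is proved for some component of the given type. Park and Shin \cite{PS} recently extended (iii) to every component. Their argument starts from a smoothing component, so for the existence statement (i) one still needs \cite{EF}. The proof there builds a Type III surface from an almost toric fibration, smooths it, identifies the general fiber by a diffeomorphism, and applies a contraction theorem of Shepherd-Barron.

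Our main point is a direct proof of (i), which does not assume Looijenga's conjecture. We start from the general fiber, so that its type is known from the outset. It is a toric surface blown up at boundary points whose coordinates are, up to sign, powers of a parameter $t$. For suitable exponents, the standard charts of the blowup fit together into a region that agrees with a large part of the Inoue surface up to an error $O(|t|^\kappa)$. Solving a $\bar\partial$-equation then shows that the family extends across $t=0$. For (ii) and (iii), we represent the imaginary part of the period by an explicit form that is nonnegative on curves. No normal crossings degenerations, scattering diagrams or symplectic topology are used. Accordingly, we do not recover the results of \cite{EF} about the semistable models themselves.

Several ingredients are borrowed. The shears of Section 2 are those of \cite{Symington} and \cite{GHK2}, and the charts are the focus-focus charts of \cite{KS}. Our polygon is an irrational analogue of a moment polygon with a nodal trade at each vertex. Lifting functions from a limit space by cutting off and solving $\bar\partial$ is a familiar method, used for example in \cite{DS}. Proposition~\ref{limits} and Theorem~\ref{arcs} are variants of \cite[5.8--5.10]{PS}, and we claim no novelty for their statements or for the strategy of Section 4. We have compared our proofs of them only with the outline in \cite[\S1.5]{PS}, so there may be further overlap. The lattice argument of Section 5 follows \cite[\S9]{EF}.

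Section 1 lists the facts about surfaces and deformations that we quote. Section 2 constructs the family of rational surfaces, and Section 3 fills in its central fiber, proving (i). Section 4 studies the period map near the cusp. Section 5 proves (ii) and (iii).

\section{Preliminaries}

\subsection{The Inoue surface}

Let $N$ be an oriented lattice of rank two and let $T=N_\C/N\cong(\C^*)^2$. We write $z=x+iy$ and $\e(w)=\exp(2\pi i w)$. The Inoue surface $V$ has the following description \cite{Inoue}, \cite[III]{Looij}. There are $\sigma\in SL(N)$ and real linear coordinates on $N_\R$ with $\det=dy_1\wedge dy_2$ such that
$$\sigma(z_1,z_2)=(\mu^{-1}z_1,\mu z_2),\quad \mu>1,\qquad V^\circ:=V-D-D'=\{z\in T:y_1>0\}/\langle\sigma\rangle .$$
The function $q=y_1y_2\colon V^\circ\to\R$ is a proper submersion with connected fibers. The space $H_2(V^\circ;\R)$ is spanned by the class $\gamma$ of the torus $N_\R/N$, over which $\Omega_0=dz_1\wedge dz_2$ has integral $1$.

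The cycle $D=D_1+\dots+D_r$ closes up the end $q\to+\infty$. It is given by a smooth fan filling the open first quadrant, whose primitive generators, in counterclockwise order, satisfy
\begin{equation}\label{fan}
v_{j-1}+v_{j+1}=-D_j^2\,v_j,\qquad v_{j+r}=\sigma v_j .
\end{equation}
(For $r=1$ the coefficient is $2-D^2$.) This description persists when nodes of $D$ are blown up. A cyclic shift of the indices preserving the numbers $D_j^2$ is induced by an automorphism of $V$, namely a linear map $v_j\mapsto v_{j+a}$. The cycle $D'$ closes up the end $q\to-\infty$ in the same way, and $V$ contains no other curves.

Let $V_0$ be obtained from $V$ by contracting $D'$ to $p'$, and $\oV_0$ by also contracting $D$ to a point $p$. Recall that a cusp is determined by the self-intersections of its cycle. If $f$ is holomorphic near $p$ or $p'$ and vanishes there, then for some $c>0$
\begin{equation}\label{decay}
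|f|+|\partial f/\partial z|=O\big(e^{-c\sqrt{|q|}}\big)\qquad\text{on }1\le y_1\le\mu .
\end{equation}
Indeed, in toric coordinates $(u,v)$ at a node, $f$, $uf_u$ and $vf_v$ are $O(|uv|)$. On the corresponding cone, $-\log|uv|$ is comparable to $\sqrt{|q|}$. Passing from the cone to the strip $1\le y_1\le \mu$ takes a power of $\sigma$ of norm $O(\sqrt{|q|})$.

\subsection{Periods of anticanonical pairs}

The boundary of a pair is always labeled and oriented like $D\subseteq V$. Having fixed $(Y,D)$, we call an isometry $H^2(Y;\Z)\to H^2(Y';\Z)$ a \textsl{marking} of $(Y',D)$ if it is given by parallel transport in families of pairs.

An orientation of $D$ is equivalent to an orientation of the torus $\gamma$ around a node. Let $\Omega$ be the $2$-form on $Y$ with simple poles along $D$ and $\int_\gamma\Omega=1$. Each $\alpha\in\Lambda$ is represented by a cycle in $Y-D$, unique modulo $\gamma$. The \textsl{period} of $Y$ is the point
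$$\varphi_Y\in T_\Lambda:=\Hom(\Lambda,\C^*),\qquad \varphi_Y(\alpha)=\e\Big(\int_\alpha\Omega\Big).$$
We use three standard facts.
\begin{enumerate}
\item[(P1)] Every $\varphi\in T_\Lambda$ is the period of a marked pair. Any such pair lies in a family over a neighborhood of $\varphi$ whose period map is the identity \cite[\S\S5--6]{GHK}, \cite[\S3]{Friedman}.
\item[(P2)] $\Ker\varphi_Y\cap R$ is the orbit of the set of $-2$-curves under the group generated by the reflections in these curves \cite[Proposition 3.4]{GHK}.
\item[(P3)] Markings preserve the set $\mathcal E$ of effective classes $E$ with $E^2=K_Y\cdot E=-1$ \cite[Lemma 2.13]{GHK}.
\end{enumerate}
Since $D\cdot D_j\le0$ for all $j$, a divisor with class in $\mathcal E$ has a component that meets $D$ and is not contained in $D$.

Let $\mathcal C^+$ be the component of the positive cone containing the ample classes. Put
$$\mathcal B=\{\eta\in\Lambda_\R\cap\mathcal C^+:\eta\cdot E>0\text{ for all }E\in\mathcal E\},\qquad h(\eta)=\inf_{E\in\mathcal E}\min\big(\sqrt{\eta^2},\ \eta\cdot E\big).$$
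The hyperplanes orthogonal to integral classes of a fixed negative square are locally finite in $\mathcal C^+$. Hence $\mathcal B$ is an open convex cone; it is the cone $\mathcal B_{\rm gen}$ of \cite{EF}. The \textsl{height} $h$ is concave and homogeneous on $\mathcal B$, and $h\ge1$ on $\mathcal B\cap\Lambda$. For $\varphi\in T_\Lambda$, define $\eta(\varphi)\in\Lambda_\R$ by $|\varphi(\alpha)|=\exp(-2\pi\,\eta(\varphi)\cdot\alpha)$.

\begin{remark}\label{project}
Let $C_i$ be curves with negative definite intersection matrix, and let $H$ be ample. The projection of $H$ to the orthogonal complement of the $C_i$ has the form $H+\sum a_iC_i$ with $a_i\ge0$. It therefore lies in $\mathcal C^+$ and is positive on every other irreducible curve.
\end{remark}

\subsection{Deformations}

All bases are small reduced representatives of germs.
\begin{enumerate}
\item[(D1)] The surface $\oV_0$ has a universal deformation, whose base is the product $\widehat S\times S$ of the semi-universal bases of $p$ and $p'$ \cite[III.2]{Looij}. Let $\oV_s$ be the fiber over $(0,s)$, and let $V_s\supseteq D$ be obtained by resolving $p$. The form $\Omega_0$ extends to generators $\Omega_s$ of $\omega_{V_s}(D)$ with $\int_\gamma\Omega_s=1$. If $V_s$ is smooth, it is rational.
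\item[(D2)] Versality is an open condition, for compact spaces and for isolated singularities \cite{Bingener}.
\item[(D3)] In the semi-universal deformation of an isolated singularity, only the central fiber has a point isomorphic to that singularity \cite{HM}.
\item[(D4)] Each $V_s$ has at most one singular point that is not an RDP, and such a point is a cusp or is simple elliptic \cite{Karras}.
\item[(D5)] A deformation of an RDP has a simultaneous resolution after a finite surjective base change \cite{Brieskorn}. Conversely, a deformation of a resolution of a normal surface singularity with $h^1(\mathcal O)$ constant blows down to a deformation of the singularity \cite{Riem}.
\item[(D6)] A minimal surface of class VII with two cycles of rational curves is a hyperbolic Inoue surface, so its cycles are dual. One with a cycle and an elliptic curve is a parabolic Inoue surface, so its cycle has square zero \cite{Nakamura}.
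\end{enumerate}

Let $Y_s$ be the minimal resolution of $V_s$. Let $S^\circ\subseteq S$ be the open set where $V_s$ has at worst RDPs. By (D2), $S^\circ$ is smooth and the smooth fibers are dense in it. So each $s\in S^\circ$ lies on exactly one component of $S$, which is a smoothing component. By (D5), its type is $[(Y_s,D)]$.

\section{A degenerating family of rational surfaces}

\subsection{The polygon}

After blowing up nodes of $D$, we may assume that $Y$ is obtained from a smooth projective toric surface $\overline Y$ by blowing up $Q>0$ smooth points of the boundary, possibly infinitely near \cite[Proposition 1.3]{GHK2}. In Sections 2 and 3 we blow up the same nodes on $V$. This does not change $\oV_0$.

Let $\bar v_j$ be the primitive generators of the fan of $\overline Y$, indexed periodically. Identify its lattice with $N$ so that $\bar v_0=v_0$ and $\bar v_1=v_1$. Let $n_1,\dots,n_Q$ list $\bar v_1,\dots,\bar v_r$ in order, each repeated once for every blowup on its divisor, and set $n_{k+Q}=n_k$. Define
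$$a_k(y)=y+\det(n_k,y)\,n_k,\qquad g_0=\Id,\qquad g_k=g_{k-1}a_k\quad(k\in\Z).$$
If $n_k=\bar v_j$, then $a_k$ fixes $\bar v_j$ and adds it to $\bar v_{j+1}$. Each blowup lowers $D_j^2$ by one. Comparing with \eqref{fan}, we get $g_k\bar v_j=v_j$ whenever $\bar v_j$ lies between $n_k$ and $n_{k+1}$. Hence $g_Q=\sigma$, and $g_k$ maps the sector from $n_k$ to $n_{k+1}$ into the first quadrant.

Put $w_0=(-1,0)$ and $w_k=g_k^{-1}w_0$. Then $\det(y,w_k)=y_2(g_ky)$ is positive on that sector. In particular $d_k:=\det(n_k,w_{k-1})=\det(n_k,w_k)$ is positive, and
\begin{equation}\label{edges}
w_k=w_{k-1}-d_kn_k,\qquad\det(w_{k-1},w_k)=d_k^2,\qquad w_{k+Q}=\mu w_k .
\end{equation}

\begin{lemma}\label{polygon}
There is a convex polygon $P\subseteq N_\R$, with vertices $m_k=m_{k+Q}$, such that:
\begin{enumerate}
\item[\rm(i)] $m_{k+1}-m_k$ is a positive multiple of $w_k$.
\item[\rm(ii)] The rays $\ell_k=m_k+\R_{\ge0}n_k$ are pairwise disjoint, $\ell_k\cap P=\{m_k\}$, and $-n_k$ points from $m_k$ into the interior of $P$.
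\item[\rm(iii)] The numbers $b_k=\det(n_k,m_k)$ are integers. If $l_k(y)=\det(n_k,y)-b_k$ and $A_k(y)=y+l_k(y)n_k$, then $A_1\cdots A_Q=\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{edges}, $w_k$ turns counterclockwise through an angle in $(0,\pi)$ at each step. It stays ahead of every vector of its sector by an angle in $(0,\pi)$, and $Q$ consecutive sectors make one full turn. So the total turning is $2\pi$, and convex polygons satisfying (i) exist.

Every such polygon satisfies (ii). The last two assertions follow from $d_k>0$. For the first, note that the convex set $[m_k,m_{k+1}]+\R_{\ge0}n_k+\R_{\ge0}n_{k+1}$ is bounded by an edge of $P$ and the rays $\ell_k$, $\ell_{k+1}$. Glue these sets abstractly to $P$ and to one another. The result is a plane with a proper map to $N_\R$. This map is a local homeomorphism, since the three angles at each $m_k$ are less than $\pi$. It is therefore a homeomorphism, and the rays are disjoint.

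The polygons satisfying (i) are given by inequalities $\det(y,w_k)\le c_k$, where $c_{k+Q}=\mu c_k$ and $(c_1,\dots,c_Q)$ ranges over an open set. By \eqref{edges}, $c_k-c_{k-1}=d_kb_k$. As $\mu\ne1$, the linear map $(c_k)\mapsto(b_k)$ is invertible, so we may take the $b_k$ rational. The affine map $A_1\cdots A_Q$ has linear part $\sigma$, and hence has a unique fixed point, which is rational. Translate $P$ so that this point is $0$, and dilate to clear denominators.
\end{proof}

\subsection{The collar}

Write $t=\e(\tau)$ and $L=\im\tau$. The monomial
$$u_k=\e\big(b_k\tau-\det(n_k,z)\big),\qquad |u_k|=\exp\big(2\pi L\,l_k(y/L)\big),$$
restricts to a coordinate on the toric divisor of $n_k$. Let $Z_t$ be the blowup of $\overline Y$ at the $Q$ points $u_k=-1$ of these divisors, with exceptional curves $E_k$. The points are distinct for $0<|t|<1$, by Lemma~\ref{polygon}(ii). We obtain a smooth family $(\mathcal Z,\mathcal D)\to\Delta^*$ of pairs deformation equivalent to $(Y,D)$. The total space is K\"ahler, being open in a quasi-projective manifold. The form $\Theta=dz_1\wedge dz_2\wedge d\tau$ has no zeros on $\mathcal Z$, and has poles only along $\mathcal D$.

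Call a function of $(z,\tau)$ \textsl{negligible} if it and its first two derivatives are uniformly $O(|t|^\kappa)$ for some $\kappa>0$. Factors that are powers of $L$ do not affect this property. We shrink the disk $\Delta$ whenever necessary. Let
$$\mathcal U=\{(v,t)\in V^\circ\times\Delta^*:|q(v)|<\epsilon L^2\}.$$

\begin{proposition}\label{collar}
For small $\epsilon>0$ there is a $C^\infty$ open embedding $\Psi\colon\mathcal U\to\mathcal Z-\mathcal D$ over $\Delta^*$ with the following properties.
\begin{enumerate}
\item[\rm(i)] Within a fixed distance of any point $(z,\tau)$ of $\mathcal U$ with $1\le y_1\le\mu$, the complex structure of $\mathcal Z$ has holomorphic coordinates $(z+\nu,\tau)$, with $\nu$ negligible, in which $\Theta$ is the standard volume form.
\item[\rm(ii)] The hypersurface $\Xi_t=\Psi_t(\{q=0\})$ cuts $Z_t$ into two connected open sets $Z_t^\pm\supseteq\Psi_t(\{\pm q>0\})$. The irreducible compact curves in $Z_t^+$ are exactly the components of $D$.
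\end{enumerate}
\end{proposition}

\begin{proof}
\textsl{Step 1: the charts.} The map $A_k^\tau(z)=z+(\det(n_k,z)-b_k\tau)n_k$ is an automorphism of $T$. It depends only on $t$, and it acts on $y/L$ as $A_k$. Define $G_k=G_{k-1}A_k$ and $G_k^\tau=G_{k-1}^\tau A_k^\tau$, starting from the identity at $k=0$. By Lemma~\ref{polygon}(iii), $G^\tau_{k+Q}=\sigma G_k^\tau$. Let
$$\phi_k(z)=z-\frac{i}{2\pi}\log(1+u_k)\,n_k .$$
If $v$ is a monomial vanishing simply on the divisor of $n_k$, this map reads $(u_k,v)\mapsto(u_k,(1+u_k)v)$. It is thus a standard chart of the blowup. It extends to an open embedding $T\to Z_t-D$ that preserves $\Theta$, and its image misses the proper transform of $\{u_k=-1\}$. When $y/L$ stays in a compact subset of $\{l_k<0\}$, the map $\phi_k$ differs negligibly from the identity. In a compact subset of $\{l_k>0\}$, it differs negligibly from $(A_k^\tau)^{-1}$.

\textsl{Step 2: the map $\Psi$.} Put $r_k=G_{k-1}(m_k)=G_k(m_k)$. Then $r_{k+1}-r_k$ is a positive multiple of $w_0$, and $r_{k+Q}=\sigma r_k$. It follows that the segments $[r_k,r_{k+1}]$ tile the positive $y_1$-axis. On $\mathcal U$, when $y_1/L$ lies in a compact interval, $y/L$ is within $O(\epsilon)$ of this axis.

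Let $\psi_k=\phi_k\circ(G^\tau_{k-1})^{-1}$, so that $\psi_{k+Q}\circ\sigma=\psi_k$. On the open edge $(m_k,m_{k+1})$ we have $l_k>0>l_{k+1}$. Hence, for $y/L$ near the midpoint of $[r_k,r_{k+1}]$, both $\psi_k$ and $\psi_{k+1}$ take values in $T$ and differ negligibly from $(G_k^\tau)^{-1}$. Define $\Psi$ there by interpolating between them with a cutoff function of $y_1/L$, chosen periodically in $k$. On the remaining interval around $r_k$, set $\Psi=\psi_k$.

The maps $\psi_k^{-1}\circ\Psi$ give coordinates as in (i) when $1\le y_1/L\le\mu$. Conjugating by a power of $\sigma$ of norm $O(L)$ gives them when $1\le y_1\le\mu$. This proves (i), and shows that $\Psi$ is a local diffeomorphism.

\textsl{Step 3: injectivity.} Define $\pi\colon\mathcal U\to\partial P$ by projecting $y/L$ to the $y_1$-axis and applying $G_k^{-1}$ on $[r_k,r_{k+1}]$. Say that two points are \textsl{close} if their distance is $O(\epsilon+L^{-1})$. The difference $\log|1+u_k|-\log\max(1,|u_k|)$ is bounded above, and it is bounded below where $|l_k(y/L)|\ge L^{-1}$. So the formula for $\phi_k$ shows that each $\xi\in\mathcal U$ satisfies one of the following.
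\begin{enumerate}
\item[(a)] $\Psi(\xi)\in T$, and $L^{-1}\im\Psi(\xi)$ is close to $\pi(\xi)$.
\item[(b)] $\pi(\xi)$ is close to a vertex $m_k$, and either $\Psi(\xi)\in E_k$ or $L^{-1}\im\Psi(\xi)$ is close to $\ell_k$.
\end{enumerate}
By Lemma~\ref{polygon}(ii), two points with the same image have close values of $\pi$. They then lie in a region where $\Psi$ is a single $\psi_k$ composed with a negligible perturbation of the identity. Hence they coincide.

\textsl{Step 4: the two sides.} The hypersurface $\Xi_t$ is compact and connected, and $Z_t$ is simply connected, so $\Xi_t$ cuts $Z_t$ in two. The curve $E_k$ meets the image of $\Psi$ only where $\Psi=\psi_k$. In the chart $\psi_k$ it is a cylinder over the line $r_k+\R g_kn_k$, and it tends to $E_k\cap D$ as $y_2\to+\infty$. Its half $y_2>0$ avoids $\Xi_t$, so $D\subseteq Z_t^+$.

We claim that $\Lambda_\Q$ is spanned by cycles in $Z_t^-$. Choose a large compact convex set $P'$ in the interior of $P$, and let $K_0=\{z\in T:y/L\in P'\}$. Consider the part of the cylinder $\{u_k=-1\}\subseteq T$ lying over a ray that starts in $P'$ and has direction $n_k$. Its closure in $Z_t$ is a disk $B_k$ disjoint from $D$. We have $B_k\cdot E_j=\delta_{jk}$, and $\partial B_k$ represents $n_k\in H_1(K_0)=N$.

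The connected set $K=K_0\cup\bigcup B_k$ misses $\Xi_t$. Indeed, on $\{q=0\}$ the errors in (a) and (b) are $O(L^{-1})$. So $\Xi_t$ misses $K_0$, and it could meet $B_k$ only where $\Psi=\psi_k$; but the image of $\psi_k$ misses $B_k$. As $P'$ is large, $K_0$ meets $\Psi_t(\{q<0\})$. Hence $K\subseteq Z_t^-$.

Each relation $\sum\alpha_kn_k=0$ closes up $\sum\alpha_kB_k$ to a cycle in $K$ having intersection number $\alpha_k$ with $E_k$. These cycles span a space of dimension $Q-2=\operatorname{rank}\Lambda$, which proves the claim. A compact curve in $Z_t^+$ is therefore orthogonal to $\Lambda$. By Remark~\ref{project}, it is contained in $D$.
\end{proof}

\section{Filling in the central fiber}

We use H\"ormander's estimate in the following form \cite[Th\'eor\`eme 4.1]{Demailly}.

\begin{theorem}\label{L2}
Let $W$ be a K\"ahler manifold of dimension $n$ with a smooth plurisubharmonic exhaustion. Let $\Phi$ be smooth and plurisubharmonic, and let $g$ be a smooth $\bar\partial$-closed $(n,1)$-form on whose support $i\partial\bar\partial\Phi>0$. Suppose that $\int|g|^2e^{-\Phi}<\infty$, where the norm and the volume are those of $i\partial\bar\partial\Phi$. Then $g=\bar\partial\xi$ for a smooth $(n,0)$-form $\xi$ with $\int|\xi\wedge\bar\xi|\,e^{-\Phi}<\infty$.
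\end{theorem}

Let $\mathcal Z^\sharp=\mathcal Z\amalg\oV_0$, with $t=0$ on $\oV_0$. Define a retraction of sets $\pr\colon\mathcal Z^\sharp\to\oV_0$ by $\pr(\Psi(v,t))=v$, sending the rest of $Z_t^+$ to $p$ and the rest of $Z_t^-$ to $p'$. As a basis of neighborhoods of $v\in\oV_0$, take the sets $\pr^{-1}(B)\cap\{|t|<\delta\}$, with $B$ a neighborhood of $v$ in $\oV_0$. Then $\mathcal Z^\sharp$ is locally compact and Hausdorff, and $t\colon\mathcal Z^\sharp\to\Delta$ is proper. From now on we identify $\mathcal U$ with its image.

\begin{lemma}\label{lift}
Every germ $f$ of a holomorphic function at a point $v\in\oV_0$ extends to a continuous function near $v$ in $\mathcal Z^\sharp$ that is holomorphic where $t\ne0$.
\end{lemma}

\begin{proof}
Suppose first that $v$ is a cusp. We may assume $f(v)=0$, and we work on the corresponding side of the hypersurfaces $\Xi_t$, beyond the level $|q|=1$.

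The Hessian of $-\log|q|$ in $y$ is $\operatorname{diag}(y_1^{-2},y_2^{-2})$. Hence, for $1\le|q|<\epsilon L^2$ and $1\le y_1\le\mu$, the Levi form of $|q|^{-1}+L^{-2}$ in the coordinates $(z,\tau)$ is at least a constant times $L^{-6}$. The derivatives of this function are bounded. By Proposition~\ref{collar}(i), the same lower bound therefore holds for the complex structure of $\mathcal Z$.

Let $M(\alpha,\beta)\ge\max(\alpha,\beta)$ be a regularized maximum on $\R_{>0}^2$: it is smooth, convex, nondecreasing in each variable, and equal to the maximum unless $1/2<\alpha/\beta<2$. Put $a=2+4/\epsilon$ and
$$\rho=M\big(|q|^{-1}+L^{-2},\ aL^{-2}\big).$$
Where $|q|\ge\epsilon L^2/2$ we have $\rho=aL^{-2}$, and we extend $\rho$ beyond $\mathcal U$ by this formula. Where $|q|\le L^2/(2a)$ we have $\rho=|q|^{-1}+L^{-2}$. The function $\rho$ is smooth and plurisubharmonic. For small $\delta$, the connected manifold $W=\{\rho<\delta\}$ has the plurisubharmonic exhaustion $L-\log(\delta-\rho)$.

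Let $\chi$ be a cutoff function of $|q|/L^2$, equal to $1$ below $1/(8a)$ and to $0$ above $1/(4a)$. Then $\chi f$ extends by zero to $W$, and $\bar\partial(\chi f)=O(|t|^\kappa)$ for some $\kappa>0$. Indeed, $\chi\bar\partial f$ is small by Proposition~\ref{collar}(i) and \eqref{decay}. The term $f\bar\partial\chi$ is small by \eqref{decay}, because $\sqrt{|q|}$ is comparable to $L$ on its support.

Apply Theorem~\ref{L2} to $g=\bar\partial(\chi f)\wedge\Theta$ with $\Phi=\rho+\kappa\log|t|$. The fibers of $\mathcal U$ have volume $O(L^2)$, so the integral in the hypothesis is at most a constant times $\int L^8|t|^\kappa\,dL<\infty$. Since $\Theta$ has no zeros, the solution is $u\Theta$ with $u$ a smooth function, even along $\mathcal D$. Thus $F=\chi f-u$ is holomorphic on $W$, and
$$\int_W|u|^2\,|t|^{-\kappa}\,|\Theta\wedge\overline\Theta|<\infty .$$

Consider balls of fixed radius in the coordinates of Proposition~\ref{collar}(i), centered over a compact subset of $\{|q|>1/\delta\}\subseteq V^\circ$. On these balls $\|u\|_{L^2}$ and $\sup|\bar\partial u|$ tend to $0$ with $t$. The interior estimate $|u(\text{center})|\le C(\|u\|_{L^2}+\sup|\bar\partial u|)$ then shows that $F\to f$ locally uniformly away from $v$. Finally, apply the maximum principle to the compact part of $Z_t^\pm$ bounded by $\{|q|=c\}$. It gives $|F|\le\sup_{|q|=c}|f|+o(1)$ there as $t\to 0$. Letting $c\to\infty$ proves continuity at $v$.

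If $v\in V^\circ$, the same argument applies with $\rho=|z-z(v)|^2+L^{-2}$ and $\chi=1$.
\end{proof}

\begin{proposition}\label{fill}
There is a proper flat family $\mathcal X\to\Delta$ with central fiber $\oV_0$ whose fiber $X_t$, for $t\neq0$, is obtained from $Z_t$ by contracting $D$ and possibly some $-2$-curves.
\end{proposition}

\begin{proof}
At a point of $V^\circ$, extend $z_1,z_2$ to functions $F_1,F_2$ by Lemma~\ref{lift}. By the Cauchy estimates, $F_j\circ\Psi_t\to z_j$ in $C^1$. So $(F_1,F_2,t)$ is locally a homeomorphism onto an open subset of $\C^3$, biholomorphic where $t\ne0$. The transition maps between these charts are holomorphic, by Riemann's extension theorem. Thus $\mathcal Z^\sharp-\{p,p'\}$ is a complex manifold, smooth over $\Delta$, with central fiber $V^\circ$.

At a cusp $v$, choose an embedding $f\colon(\oV_0,v)\to(\C^n,0)$. Extend its components to $F_1,\dots,F_n$, and put $F=(F_1,\dots,F_n,t)$. Since $F^{-1}(0)=\{v\}$, the map $F$ is proper from some neighborhood of $v$ to a ball in $\C^{n+1}$. Away from $v$ it is holomorphic, and it is an injective immersion along $t=0$. By properness, it is an embedding over a neighborhood of the punctured central fiber. As $W$ is connected, $F$ has generic rank three. By Remmert's proper mapping theorem and the Remmert--Stein theorem, its image is analytic of pure dimension three.

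Let $\mathcal X_v$ be the normalization of this image. Its fiber over $t=0$ is a generically reduced Cartier divisor in a normal space, and so is reduced. This fiber maps finitely onto the normal surface germ $(\oV_0,v)$, isomorphically away from $v$. The map is therefore an isomorphism. Hence $\mathcal X_v$ is a flat deformation of the cusp.

The map $F$ lifts to $\mathcal X_v$, and for small $t$ it is an isomorphism near a link of $v$. Gluing $\mathcal X_p$ and $\mathcal X_{p'}$ in along the two links gives $\mathcal X$. Its fibers are normal because the central fiber is. The map $Z_t\to X_t$ is a resolution, and it is an isomorphism near $\Xi_t$. It contracts $D$, on which $F$ is constant. By Proposition~\ref{collar}(ii), it contracts nothing else in $Z_t^+$. A curve contracted in $Z_t^-$ has negative square and is disjoint from $D\in|-K_{Z_t}|$, so it is a $-2$-curve.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}{\rm(i)}]
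By (D1), $\mathcal X$ is induced by an arc in $\widehat S\times S$. The cusp $p$ persists on every fiber, so by (D3) the arc lies in $\{0\}\times S$. Its noncentral points $s$ lie in $S^\circ$, and $Y_s$ is $Z_t$ with the blowups of nodes undone. The arc therefore lies on a smoothing component whose general fiber is deformation equivalent to $(Y,D)$.

It remains to compare the labelings of $D$. The map $\Psi$ carries the oriented torus $\gamma$ to the class of $N_\R/N\subseteq T\subseteq Z_t$, so the orientations agree. The labels then differ by a cyclic shift. We remove it by composing the identification $X_0\cong\oV_0$ with an automorphism of $V$.
\end{proof}

\section{The period map near the cusp}

From now on $D$ is again the minimal cycle.

\subsection{A form representing the imaginary part of the period}

Fix $c\ge6$. For $s$ in a neighborhood of $0\in S$ depending on $c$, a $C^\infty$ trivialization preserving $D$ identifies the compact set $\{q\ge-c-3\}\cup D\subseteq V_0$ with a subset of $V_s$. Its complement $M_s$ contains the singular points of $V_s$.

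\begin{lemma}\label{form}
For $s$ near $0$ there is a real $1$-form $\zeta_s$ on $V_s-D$, vanishing on $M_s$, such that $\omega_s=\im\Omega_s+d\zeta_s$ has the following properties.
\begin{enumerate}
\item[\rm(i)] It vanishes where $q\ge c+3$. On $\{|q|\le c+3\}$ it depends continuously on $s$.
\item[\rm(ii)] Its $(1,1)$-part is semipositive everywhere, and positive definite on $\{|q|\le c\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $V^\circ$ we have $\im\Omega_0=d\theta$, where $\theta=y_1dx_2-y_2dx_1$. Choose a smooth function $f$ with $f'>0$ and $q^2f'<2$ such that
$$f(q)=-1/q\quad(q\ge5),\qquad f(q)=-1-1/q\quad(q\le-5).$$
For $f'$ one may take a smoothing of $\min(q^{-2},1/16)$, which has integral $1$. Put $\beta=2\,dx_1/y_1-f(q)\theta$. Then
$$d\beta=\frac{2-q^2f'}{y_1^2}\,dx_1\wedge dy_1+f'y_1^2\,dx_2\wedge dy_2-(qf)'\,\im\Omega_0 ,$$
which has positive definite $(1,1)$-part. Normalize $d^c$ so that $d^c(-\log|q|)=dx_1/y_1+dx_2/y_2$. Then $\beta=d^c(-\log|q|)$ for $q\ge5$, and $\beta=d^c(-\log|q|)+\theta$ for $q\le-5$.

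Now pass to $V_s$. Since $\int_\gamma\im\Omega_s=0$, we can write $\im\Omega_s=d\theta_s$ on $\{q\ge-c-3\}$, with $\theta_0=\theta$ and $\theta_s$ continuous in $s$ in the $C^\infty$ topology on compact sets. For small $s$, the function $-\log|q|$ remains strictly plurisubharmonic on $\{5\le|q|\le c+3\}$. Let $\rho$ be a smooth convex nondecreasing function of $-\log|q|$ that equals it for $|q|\le c+1$ and is constant for $|q|\ge c+2$. Using the operator $d^c$ of $V_s$, put
$$\beta_s=\beta\quad(|q|\le5),\qquad\beta_s=d^c\rho\quad(q\ge6),\qquad\beta_s=d^c\rho+\theta_s\quad(q\le-6),$$
and interpolate with a fixed partition of unity. Let $\zeta_s=\beta_s-\theta_s$, extended by zero to $M_s$. On $\{|q|\le c\}$, the form $\omega_s=d\beta_s$ is close to $d\beta$. Elsewhere its $(1,1)$-part is $dd^c\rho\ge0$ or zero.
\end{proof}

Fix $c=c_0$ so large that, for small $s$, both components of $\oV_s-\{|q|\le c_0\}$ lie in the local deformations of the two cusps. They then embed in affine space. Shrink $S$ so that this holds, together with Lemma~\ref{form}, for all $s\in S$. For $s\in S^\circ$ write $\eta_s=\eta(\varphi_{Y_s})$.

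\begin{corollary}\label{positive}
{\rm(i)} For every $s\in S$, the surface $V_s-D$ contains no compact curve.

\noindent{\rm(ii)} For $s\in S^\circ$, we have $\eta_s=[\omega_s]\in\mathcal B$.
\end{corollary}

\begin{proof}
An irreducible compact curve $C\subseteq V_s$ not contained in $D$ must meet $\{|q|\le c_0\}$. Hence $\int_C\omega_s>0$. If $C$ missed $D$, this integral would equal $\int_Cd\zeta_s=0$. This proves (i).

For $s\in S^\circ$, the form $\omega_s$ is smooth and closed on $Y_s$. It vanishes near $D$, and it is cohomologous to $\im\Omega_s$ on $Y_s-D$. So its class is $\eta_s$. By Lemma~\ref{form}(ii), this class is nef and has positive square. It is positive on each $E\in\mathcal E$, because $E$ has a component that meets $D$ and is not contained in $D$.
\end{proof}

\subsection{The height of a nearby fiber}

\begin{proposition}\label{limits}
Let $s_n\in S^\circ$ converge to $s\in S$.
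\begin{enumerate}
\item[\rm(i)] If $s\notin S^\circ$, then $\eta_{s_n}^2\to\infty$.
\item[\rm(ii)] If $s=0$, then $h(\eta_{s_n})\to\infty$.
\item[\rm(iii)] If $s\ne0$, then $h(\eta_{s_n})$ is bounded.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The form $\omega_{s_n}^2$ is nonnegative, so
$$\eta_{s_n}^2\ge\frac12\int_{M_{s_n}}\Omega_{s_n}\wedge\overline\Omega_{s_n}.$$
By (D4), $\Omega_s$ has a pole on the resolution of some point of $M_s$, so $\int_{M_s}\Omega_s\wedge\overline\Omega_s=\infty$. Now apply Fatou's lemma.

(ii) Suppose not. By (i), after passing to a subsequence there are irreducible curves $C_n\subseteq V_{s_n}$, not contained in $D$, with $\eta_{s_n}\cdot C_n$ bounded. For each $c$, the form of Lemma~\ref{form} represents $\eta_{s_n}$ once $n$ is large. Hence the area of $C_n\cap\{|q|\le c\}$ is bounded as $n\to\infty$. Every $C_n$ meets $\{|q|\le c_0\}$. By Bishop's compactness theorem \cite{Bishop}, a subsequence converges to a nonempty closed analytic curve in $V^\circ$. By Remmert--Stein, its closure is a compact curve in $\oV_0$. But $\oV_0$ contains no curves.

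(iii) If $s\in S^\circ$, then $\eta_{s_n}^2$ is bounded, because periods are continuous on a simultaneous resolution. Otherwise $-K_{Y_s}=D+F$, where $F$ is a cycle or an elliptic curve disjoint from $D$. The plurigenera of $Y_s$ vanish, and $h^1(\mathcal O_{Y_s})>0$ because $D+F$ is disconnected. A blowup of an irrational ruled surface contains no cycle of rational curves. So $Y_s$ is of class VII.

If $Y_s$ were minimal, then $F$ would be the cycle dual to $D$, by (D6). This would force $s=0$, by (D3). Hence $Y_s$ contains an exceptional curve $E$, with $E\cdot(D+F)=1$. It is not contracted in $\oV_s$, because the resolution is minimal. By Corollary~\ref{positive}(i) it meets $D$, and therefore it misses $F$.

Thus the only singular points of $V_s$ on the image of $E$ are RDPs. Resolve them simultaneously after a finite base change. Exceptional curves are stable under deformation \cite{Kodaira}, so $E$ extends to a family of exceptional curves of bounded area. This family gives classes $E_n\in\mathcal E$ on $Y_{s_n}$. Only $\{|q|\le c_0+3\}$ contributes to the integral $\eta_{s_n}\cdot E_n=\int_{E_n}\omega_{s_n}$, which is therefore bounded by Lemma~\ref{form}(i).
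\end{proof}

\subsection{Arcs with prescribed periods}

Let $\Sigma$ be a smoothing component of type $[(Y,D)]$, and let $T_{\mathcal B}=\{\varphi\in T_\Lambda:\eta(\varphi)\in\mathcal B\}$. Let $I\subseteq\Sigma\times T_{\mathcal B}$ be the set of $(s,\varphi)$ such that $s\in S^\circ$ and $Y_s$ has period $\varphi$ for some marking.

\begin{lemma}\label{incidence}
The set $I$ is closed and analytic in $\Sigma\times T_{\mathcal B}$, and the projection $I\to T_{\mathcal B}$ is open.
\end{lemma}

\begin{proof}
Consider a point $(s,\varphi)\in\Sigma\times T_{\mathcal B}$. If $s\notin S^\circ$, some neighborhood of it misses $I$, by Proposition~\ref{limits}(i). If $s\in S^\circ$, take a simultaneous resolution over a finite cover $S'$ of a neighborhood of $s$, with constant cohomology. A marking that contributes to $I$ near $(s,\varphi)$ carries a vector near $\eta(\varphi)$ to a vector near $\eta_s$. Only finitely many markings do so, since the isometry group of a hyperbolic lattice acts properly on the positive cone. Each of them defines an analytic subset of $S'\times T_{\mathcal B}$, and $I$ is locally the union of their images. This proves the first statement.

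Now let $(s,\varphi)\in I$, and deform $Y_s$ over a neighborhood of $\varphi$ as in (P1). In a tubular neighborhood of $D$, the only compact curves on the nearby fibers are the $D_j$, so $h^1(\mathcal O)=1$ there. Near the $-2$-curves of $Y_s$ we have $h^1(\mathcal O)=0$. By (D5), the family blows down to a deformation of $\oV_s$. By (D2), this deformation is induced by a map to $\widehat S\times S$ that sends $\varphi$ to $(0,s)$. The map takes values in $\{0\}\times S$ by (D3), and hence in $\Sigma$, because $S$ is smooth at $s$. Its graph is a local section of $I\to T_{\mathcal B}$ through $(s,\varphi)$.
\end{proof}

For $\varphi\in T_\Lambda$, $\lambda\in\Lambda$ and $u\in\C^*$, let $\varphi u^\lambda$ denote the homomorphism $\alpha\mapsto\varphi(\alpha)u^{\lambda\cdot\alpha}$.

\begin{theorem}\label{arcs}
Let $\varphi\in T_\Lambda$ and $\lambda\in\mathcal B\cap\Lambda$. There are a holomorphic arc $s\colon(\Delta,0)\to(\Sigma,0)$ and an integer $k\ge1$ such that $(s(t),\varphi t^{k\lambda})\in I$ for all $t\ne0$.
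\end{theorem}

\begin{proof}
Let $U$ be a relatively compact open neighborhood of $0$ in $\Sigma$. By Proposition~\ref{limits}(iii), there is an $h_0$ such that $h(\eta_s)<h_0$ for all $s\in\partial U\cap S^\circ$. The set $T_0\subseteq T_{\mathcal B}$ of periods of height at least $h_0$ is connected, being the product of a compact torus and a convex set. Consider the subset of $T_0$ consisting of the periods that occur over $U$, or equivalently over $\overline U$. It is open and closed by Lemma~\ref{incidence}, and nonempty by Proposition~\ref{limits}(ii). So it is all of $T_0$.

We have $\eta(\varphi u^\lambda)=\eta(\varphi)+L\lambda$, where $L=-\log|u|/2\pi$. Since $\mathcal B$ is open, it contains $\eta(\varphi)+L_0\lambda$ for some $L_0$. By concavity, the height of $\varphi u^\lambda$ is then at least $L-L_0$ for $L\geq L_0$. So $\varphi u^\lambda\in T_0$ for $u$ in a small punctured disk $\Delta^*$. Put
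$$J=\{(s,u)\in\Sigma\times\Delta^*:(s,\varphi u^\lambda)\in I\}.$$
By Lemma~\ref{incidence}, $J$ is analytic and has no isolated points. It meets $U\times\{u\}$ for every $u\in\Delta^*$, so it has a limit point over $u=0$. By Proposition~\ref{limits}(iii), the only such point is $(0,0)$. By Remmert--Stein, $J\cup\{(0,0)\}$ is analytic, and so it contains a curve through $(0,0)$. Normalize a branch of this curve, and choose the parameter so that $u=t^k$.
\end{proof}

\section{The adjacent rational double point configurations}

\begin{proof}[Proof of Theorem~\ref{main}{\rm(ii)}]
Let $s\in\Sigma\cap S^\circ$. By Corollary~\ref{positive}(i), the exceptional curves of $Y_s\to V_s$ are all of the $-2$-curves on $Y_s$. They are roots, and they span a negative definite lattice $\Upsilon$ on which $\varphi_{Y_s}$ is trivial. By (P2), $\Ker\varphi_{Y_s}\cap R$ is the root system having these curves as simple roots. In particular it lies in $\Upsilon$, and so equals $\Upsilon\cap R$. Hence $\Upsilon$ is good, and the configuration is of type $\Upsilon$.
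\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}{\rm(iii)}]
Let $\Upsilon$ be good, and choose $\varphi$ with $\Ker\varphi\cap R=\Upsilon\cap R$. By (P1) there is a marked pair with period $\varphi$. By (P2) its $-2$-curves span $\Upsilon$. Distinct irreducible curves on a projective surface that span a negative definite lattice are linearly independent. So Remark~\ref{project} applies to the $-2$-curves together with the $D_j$. After clearing denominators, it gives a class $\lambda\in\mathcal B\cap\Lambda$ orthogonal to $\Upsilon$.

For any such $\lambda$ and all small $u\neq 0$, we claim that
$$\Ker(\varphi u^\lambda)\cap R=\Upsilon\cap R .$$
The right side is contained in the left because $\lambda$ is orthogonal to $\Upsilon$. Conversely, a root $\beta$ in the kernel is orthogonal to $\lambda+\eta(\varphi)/L$, which tends to $\lambda$ as $u\to0$. The walls $\beta^\perp$ are locally finite, so for small $u$ this forces $\beta\cdot\lambda=0$. Then $\varphi(\beta)=1$, and $\beta\in\Upsilon$.

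Now take the arc given by Theorem~\ref{arcs}. For small $t\ne0$, the fiber over $s(t)$ has only RDPs. By the claim and the proof of (ii), the exceptional curves of its minimal resolution are a set of simple roots for $\Upsilon\cap R$.
\end{proof}

\begin{remark}
The proof also gives the refinement by monodromy invariants in \cite[\S9]{EF}, up to base change. There are only countably many markings. So on the universal cover of $\Delta^*$, a single flat marking of the arc has periods $\varphi t^{k\lambda}$. The monodromy on $H^2$ fixes the class $\eta_{s(t)}$, which has positive square, and hence it has finite order. After a base change, which replaces $k$ by a multiple, it is trivial. Since $\int_\alpha\Omega=k(\lambda\cdot\alpha)\tau+\text{const}$, the monodromy on $H_2(Y-D;\Z)$ is then $\alpha\mapsto\alpha+k(\lambda\cdot\alpha)\gamma$.

In the terminology of \cite{EF}, a good sublattice $\Upsilon$ therefore occurs along an arc of $\Q$-type $\lambda$ for every $\lambda\in\mathcal B\cap\Lambda$ orthogonal to $\Upsilon$. Orthogonality is also necessary, because a power of the monodromy fixes the classes of the exceptional curves in $H_2(Y-D;\Z)$.
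\end{remark}

\end{document}
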